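\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{socle}
\DeclareMathOperator{\edim}{edim}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Gupta's criterion]{A short proof of Gupta's
criterion for rational Poincar\'e series over Gorenstein local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

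\begin{document}

\begin{abstract}
Let $R$ be an Artinian Gorenstein local ring of embedding dimension at
least two whose quotient by the socle is Golod. Gupta proved that every
minimal generator of the defining ideal of $R$ gives a Golod
homomorphism from a hypersurface onto $R$, so that the Poincar\'e series
of all finitely generated $R$-modules have an explicit common
denominator. We give a short proof by counting dimensions. Serre's
inequality, applied once to the map from the hypersurface and once to
the quotient by the socle, bounds the Poincar\'e series of the residue
field from above and from below. Duality in Koszul homology shows that
the two bounds agree.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a local ring. The ranks of the free modules in a
minimal resolution of a finitely generated $R$-module $M$ are recorded
by its Poincar\'e series
\[
P^R_M(t)=\sum_{i\ge 0}\dim_k\Tor^R_i(M,k)\,t^i\in\Z[[t]].
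\]
Already for $M=k$ this series can be irrational, as Anick \cite{anick}
discovered, and B{\o}gvad \cite{bogvad} found Gorenstein rings with the
same defect. It is therefore useful to have conditions ensuring that $R$
is \emph{good} in the sense of Roos \cite{roos}, meaning that the series
$P^R_M(t)$ are all rational and admit one denominator.

Such conditions often involve Golod homomorphisms. Serre's inequality
\cite[Proposition 3.3.2]{av} says that every surjection $A\to B$ of
local rings with residue field $k$ satisfies
\begin{equation}\label{serre}
P^B_k(t)\preceq\frac{P^A_k(t)}{1-t\,(P^A_B(t)-1)},
\end{equation}
where $\preceq$ compares coefficients degree by degree. A \emph{Golod
homomorphism} is a surjection for which the two sides are equal. An
Artinian local ring has a \emph{minimal Cohen presentation} $Q/I$, with
$(Q,\n,k)$ regular local and $I\subseteq\n^2$, and it is a \emph{Golod
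ring} when the map $Q\to Q/I$ is Golod. This does not depend on the
presentation. By a theorem of Levin, recalled as Theorem~\ref{levin},
the image of a complete intersection under a Golod homomorphism is good.

The purpose of this note is to give a simpler proof of the following
theorem of Gupta \cite[Theorem I]{gupta}.

\begin{maintheorem}[Gupta]\label{main}
Let $R=Q/I$ be a minimal Cohen presentation of an Artinian Gorenstein
local ring, where $Q$ has maximal ideal $\n$ and $n=\edim(R)\ge 2$. Put
\[
d_R(t)=1-t\,(P^Q_R(t)-1)+t^{n+1}(1+t).
\]
If the ring $R/\soc(R)$ is Golod, then:
\begin{enumerate}
\item the surjection $Q/(f)\to R$ is a Golod homomorphism for every
$f\in I\setminus\n I$;
\item $d_R(t)P^R_M(t)\in\Z[t]$ for every finitely generated
$R$-module $M$.
\end{enumerate}
Moreover, $P^R_k(t)=(1+t)^n/d_R(t)$.
\end{maintheorem}

In \cite{gupta}, statement (1) is obtained from a characterisation of
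Golod homomorphisms by the injectivity of two maps of Tor modules.
Checking injectivity involves the acyclic closures of $k$ over $R$ and
over $R/\soc(R)$, a DG algebra map between them, Gulliksen's chain
derivations, a lemma of Levin and Avramov on Koszul boundaries, and an
induction on divided powers. The formula for $P^R_k(t)$, which is needed
for (2), is then quoted from Rossi and \c{S}ega
\cite[Proposition 6.2]{rossi}.

None of this is needed here. We apply \eqref{serre} to each of the two
maps
\[
Q/(f)\longrightarrow R\longrightarrow R/\soc(R).
\]
The first bounds $P^R_k(t)$ from above. The second bounds it from below,
because the Poincar\'e series of $k$ over the Golod ring $R/\soc(R)$ is
known. Two dimension counts in long exact sequences show that the bounds
meet, and this proves (1) and the formula for $P^R_k(t)$ at the same
time. Besides \eqref{serre}, the argument uses only duality for the
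Koszul complex and Tate's resolution over a hypersurface. As in
\cite{gupta}, Levin's theorem then gives (2).

Both counts have antecedents. Lemma~\ref{socle} is the numerical content
of a theorem of Levin and Avramov \cite[Theorem 1]{la}; we include a
direct proof. The count in Lemma~\ref{hyper} follows Rossi and \c{S}ega
\cite[\S\S 2--3]{rossi}, who determine the kernel of
$\Tor^Q(R,k)\to\Tor^{Q/(f)}(R,k)$ for compressed rings of socle degree
other than three and suitable $f$. The use of duality to place the top
Koszul class in this kernel for arbitrary $f$ comes from \cite{gupta}.
Also related is an upper bound for $P^R_k(t)$ over Gorenstein rings due
to Briggs, Cameron, Letz and Pollitz \cite[Proposition 3.19]{bclp},
which they derive from Serre's inequality and the theorems of \cite{la}.
Our contribution is the two-sided comparison. It makes it enough to
exhibit two classes in the kernel above, without having to show that any
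map is injective.

Section~\ref{sec:main} puts \eqref{serre} in a convenient form, carries
out the two counts, and ends with the proof of Theorem~\ref{main}. Local
rings are assumed commutative and Noetherian throughout.

\section{The main result}\label{sec:main}

In this section $(R,\m,k)$ is an Artinian Gorenstein local ring with
$\edim(R)=n\ge2$, and $Q$, $\n$, $I$ and $d_R(t)$ are as in
Theorem~\ref{main}. Write $\soc(R)=sR\cong k$ and $\Rb=R/sR$. We have
$\m^2\neq0$, since otherwise the socle would be $\m$, of dimension
$n\geq 2$. Every nonzero ideal of $R$ contains the socle, so $s\in\m^2$.
Thus $Q\to\Rb$ is a minimal Cohen presentation too. The ring $\Rb$ is
not assumed to be Golod until \S\ref{sec:proof}.

\subsection{Golod homomorphisms}

We shall take reciprocals of power series, an operation that behaves
badly for $\preceq$ but well for the lexicographic order. For
$F,G\in\Z[[t]]$, write $F\le G$ if $F=G$ or the first nonzero
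coefficient of $G-F$ is positive. This is a total order, and
$F\preceq G$ implies $F\le G$. It is preserved by adding any series and
by multiplying by any series with constant term $1$. If $F$ and $G$ have
constant term $1$, then multiplication by $1/(FG)$ turns $F\le G$ into
$1/G\le 1/F$. Hence \eqref{serre} gives, for every surjection $A\to B$
of local rings,
\begin{equation}\label{recip}
\frac{1}{P^B_k(t)}\ \ge\ \frac{1-t\,(P^A_B(t)-1)}{P^A_k(t)},
\end{equation}
with equality exactly when $A\to B$ is Golod.

The next result is due to Levin; see \cite[Proposition 5.18]{akm}. It
is used only to deduce statement (2) of Theorem~\ref{main} from the
other two statements.

\begin{theorem}[Levin]\label{levin}
Let $A\to B$ be a surjective Golod homomorphism of local rings of
embedding dimension $n$, with $A$ a complete intersection. Then
$d(t)=(1+t)^n/P^B_k(t)$ is a polynomial, and $d(t)P^B_M(t)\in\Z[t]$ for
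every finitely generated $B$-module $M$.
\end{theorem}

\subsection{Koszul homology}

Let $K^Q$ be the Koszul complex on a minimal generating set of $\n$, and
set $K=R\otimes_QK^Q$. Since $K^Q$ is a minimal resolution of $k$ over
$Q$, we have
\[
P^Q_k(t)=(1+t)^n,\qquad \Ho(K)=\Tor^Q(R,k),\qquad
\Ho(K/sK)=\Tor^Q(\Rb,k).
\]
We need two standard facts.

\begin{enumerate}
\item[(a)] \emph{Every cycle of positive degree in $K$ lies in $\m K$.}
Indeed, write an element $u$ of positive degree in the usual basis of
$K$. Each coordinate of $\partial u$ is a linear combination of the
minimal generators of $\m$, and each coordinate of $u$ occurs, up to
sign, as a coefficient in one of these combinations. So $\partial u=0$
forces all coordinates of $u$ into $\m$.

\item[(b)] \emph{One has $\Ho_n(K)=sK_n\cong k$, and the multiplication
pairings}
\[
\Ho_i(K)\times\Ho_{n-i}(K)\longrightarrow\Ho_n(K)
\]
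\emph{are nondegenerate.} This is the duality theorem of Avramov and
Golod \cite{ag}. In our Artinian setting it holds because multiplication
into $K_n\cong R$ identifies $K$ with a shift of $\Hom_R(K,R)$, and the
functor $\Hom_R(-,R)$ is exact.
\end{enumerate}

\begin{lemma}\label{socle}
There is an equality
\[
\frac{1-t\,(P^Q_{\Rb}(t)-1)}{P^Q_k(t)}=\frac{d_R(t)}{(1+t)^n}-t^2 .
\]
\end{lemma}

\begin{proof}
The subcomplex $sK$ of $K$ has zero differential, and
$\dim_k sK_i=\binom ni$. For $i<n$, the elements of $sK_i$ annihilate
all cycles of degree $n-i$, by (a). It follows from (b) that the map
$sK_i\to\Ho_i(K)$ is zero for $i<n$ and bijective for $i=n$. The
homology sequence of $0\to sK\to K\to K/sK\to0$ therefore gives
\[
P^Q_{\Rb}(t)=\bigl(P^Q_R(t)-t^n\bigr)+t\,\bigl((1+t)^n-t^n\bigr).
\]
Hence $1-t\,(P^Q_{\Rb}(t)-1)=d_R(t)-t^2(1+t)^n$. Now divide by
$P^Q_k(t)=(1+t)^n$.
\end{proof}

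\subsection{Tate resolutions}

Fix $f\in I\setminus\n I$ and set $S=Q/(f)$. As $f\in\n^2$, there is an
element $w\in\n K^Q_1$ with $\partial w=f$. Tate's theorem
\cite[Theorem 4]{tate} states that $k$ has the $S$-free resolution
\[
V=\bigoplus_{j\ge0}(S\otimes_QK^Q)\,T^{(j)},\qquad
\partial\bigl(aT^{(j)}\bigr)=(\partial a)\,T^{(j)}+wa\,T^{(j-1)},
\]
where $T^{(j)}$ has degree $2j$, $T^{(0)}=1$ and $T^{(-1)}=0$. This
resolution is minimal because $w\in\n K^Q_1$, so
\begin{equation}\label{tate}
P^S_k(t)=\frac{(1+t)^n}{1-t^2}.
\end{equation}

\begin{lemma}\label{hyper}
There is an inequality
\[
\frac{1-t\,(P^S_R(t)-1)}{P^S_k(t)}\ \ge\ \frac{d_R(t)}{(1+t)^n}.
\]
\end{lemma}

\begin{proof}
The complex $U=R\otimes_SV=\bigoplus_{j\ge 0}KT^{(j)}$ has homology
$\Tor^S(R,k)$. It contains $K$ as a subcomplex, and
$aT^{(j)}\mapsto aT^{(j-1)}$ identifies $U/K$ with $U$ shifted by two.
So there are exact sequences
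\[
\Ho_i(K)\to\Ho_i(U)\to\Ho_{i-2}(U)\to\Ho_{i-1}(K)\to\Ho_{i-1}(U).
\]
Let $c_i$ be the dimension of the kernel of $\Ho_i(K)\to\Ho_i(U)$, and
put $c(t)=\sum_i c_it^i$. Exactness gives
\[
\dim_k\Ho_i(U)=\bigl(\dim_k\Ho_i(K)-c_i\bigr)
+\bigl(\dim_k\Ho_{i-2}(U)-c_{i-1}\bigr),
\]
that is,
\begin{equation}\label{count}
(1-t^2)\,P^S_R(t)=P^Q_R(t)-(1+t)\,c(t).
\end{equation}

The image $z$ of $w$ in $K_1$ is a cycle, since $f\in I$. It is not a
boundary, for otherwise $w\in\partial K^Q_2+IK^Q_1$ and
$f=\partial w\in\n I$. Every cycle $a$ of $K$ satisfies
$za=\partial(aT^{(1)})$ in $U$, so $[z]\Ho(K)$ maps to zero in $\Ho(U)$.
This ideal contains $[z]\neq0$, and by (b) it also contains $\Ho_n(K)$.
Thus $c_1\ge1$ and $c_n\ge1$. As $n\neq1$, we obtain $c(t)\ge t+t^n$,
and \eqref{count} yields
\begin{align*}
(1-t^2)\bigl(1-t\,(P^S_R(t)-1)\bigr)
&=(1-t^2)(1+t)-tP^Q_R(t)+t(1+t)\,c(t)\\
&=d_R(t)+t(1+t)\bigl(c(t)-t-t^n\bigr)\\
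&\ge d_R(t).
\end{align*}
Divide by $(1+t)^n$ and use \eqref{tate}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
Assume that $\Rb$ is Golod. Take any $f\in I\setminus\n I$ and set
$S=Q/(f)$. The kernel of $R\to\Rb$ is isomorphic to $k$, so
$P^R_{\Rb}(t)=1+tP^R_k(t)$. Consequently
\begin{align*}
\frac{d_R(t)}{(1+t)^n}
&=\frac{1}{P^{\Rb}_k(t)}+t^2
&&\text{by Lemma \ref{socle}, as $Q\to\Rb$ is Golod,}\\
&\ge\frac{1}{P^R_k(t)}
&&\text{by \eqref{recip} for $R\to\Rb$,}\\
&\ge\frac{1-t\,(P^S_R(t)-1)}{P^S_k(t)}
&&\text{by \eqref{recip} for $S\to R$,}\\
&\ge\frac{d_R(t)}{(1+t)^n}
&&\text{by Lemma \ref{hyper}.}
\end{align*}
The two ends agree, so equality holds throughout. Equality in the third
line says that $S\to R$ is Golod, which is (1). Equality in the second
line gives $P^R_k(t)=(1+t)^n/d_R(t)$.

Finally, $I\neq 0$ because $R$ is Artinian and $\dim Q=n>0$. By
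Nakayama's lemma an element $f$ as above exists. The ring $S$ is a
hypersurface of embedding dimension $n$, so Theorem~\ref{levin} applies
to $S\to R$, with $d(t)=(1+t)^n/P^R_k(t)=d_R(t)$. This proves (2).
\end{proof}

\begin{remark}
The chain of equalities contains two further facts about the rings in
Theorem~\ref{main}. Its second line shows that $R\to\Rb$ is Golod, which
recovers the theorem of Levin and Avramov \cite[Theorem 2]{la} for these
rings. Its last line forces $c(t)=t+t^n$, so by \eqref{count}
\[
P^{Q/(f)}_R(t)=\frac{P^Q_R(t)-(1+t)(t+t^n)}{1-t^2}
\qquad\text{for every } f\in I\setminus\n I.
\]
\end{remark}

\end{document}
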